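\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mb}{\mathbb M}
\newcommand{\Ptwo}{\mathcal P_2(\mathbb M)}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathbf{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Smoothing for the partial Wasserstein Laplacian]{A short proof of the smoothing theorem for the partial Laplacian on the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow and Gangbo used Fourier series to solve the heat equation for a partial Laplacian on the Wasserstein space, and proved that the flow is smoothing. We give a short, self-contained proof of their theorem. The whole series is treated as one integral against a finite measure, and both Wasserstein derivatives are obtained from a single inequality for $e^{iu}$. The argument needs fewer hypotheses. With common noise alone, one second moment condition replaces five moment bounds of order up to three. With individual noise, the additional decay condition on the coefficients is not needed. We also include a brief proof of the accompanying It\^o formula.
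\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fourier transform of a finite measure on $\mathbb R^d$ with a finite second moment is twice continuously differentiable. The textbook proof (cf.\ e.g.\ \cite[\S 26]{Billingsley}) combines dominated convergence with the inequality
\begin{equation}\label{eq:scalar}
|e^{iu}-1-iu|\le \min\{2|u|,u^2\},\qquad u\in\mathbb R.
\end{equation}
The heat flow multiplies the measure by a Gaussian. This creates the second moment, and so the flow is smoothing.

The purpose of this manuscript is to show that the same argument works on the Wasserstein space $\mathcal P_2(\mathbb R^d)$. Chow and Gangbo \cite{CG} introduced on this space a partial Laplacian $\triangle_w$ and perturbations $\triangle_{w,\epsilon}$ of it. For $\beta>0$ and $\epsilon\ge0$, the operator $\cL:=\beta\triangle_{w,\epsilon/\beta}$ generates the process
\begin{equation}\label{eq:process}
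\sigma_t[m]:=(\id+\sqrt{2\beta}\,W_t)_\#(G^\epsilon_t\ast m).
\end{equation}
Here $(W_t)_t$ is a standard Brownian motion in $\mathbb R^d$, the common noise. The individual noise is represented by $G_t^\epsilon$, the centered Gaussian law of covariance $2\epsilon tI$, with $G^0_t=\delta_0$. They studied the problem
\[
\partial_tV=\cL V,\qquad V(0,\cdot)=U_0,
\]
for initial values given by a Fourier series
\begin{equation}\label{eq:series}
U_0[m]=\sum_{k=1}^\infty\frac1{k!}\int_{(\mathbb R^d)^k}a_k(\xi)F^k_\xi[m]\,d\xi,
\qquad F^k_\xi[m]:=\frac1k\prod_{j=1}^k\widehat m(\xi_j).
\end{equation}
Their main result is the superposition theorem \cite[Theorem 6.5]{CG}, completed by \cite[Remark 6.6]{CG}; we use the numbering of the arXiv version. It states that the series obtained by damping each mode lies in every Sobolev space $H^s$ for $t>0$, and equals $\E\,U_0[\sigma_t[m]]$. Under further conditions on $(a_k)_k$, it is twice continuously differentiable and solves the heat equation. When $\epsilon>0$, all the functions $\cL^nV(t,\cdot)$ are twice continuously differentiable as well. Theorem \ref{th:main} below contains all these statements, under weaker hypotheses (cf.\ Remark \ref{re:compare}).

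The difficulty lies in the differentiability. In \cite{CG} it is reached through a calculus for symmetric polynomials in $m$ (Lemma 3.6, Corollary 3.8), a convergence theorem for Wasserstein Hessians (Theorem 3.9), a computation over permutations (Lemma 4.1), and a term by term differentiation with third moment remainders (Corollary 4.9). Five moment bounds are then checked for the damped coefficients. We replace all these steps by two observations.

First, $kF_\xi^k[m]=\E\exp(-2\pi i\sum_j\langle\xi_j,X_j\rangle)$, where the $X_j$ are independent with law $m$. The Wasserstein gradient is built from the same expectation with one variable frozen. Moving the measure and the frozen variable only changes the scalar phase, and the $L^2$ norm of the change is controlled by $N(\xi)=2\pi\sum_j|\xi_j|$. So \eqref{eq:scalar} applies for all $k$ at once, with no truncation and no use of symmetry. It shows that any superposition for which $N^2$ is integrable is twice continuously differentiable (Proposition \ref{pr:key}).

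Second, when $\epsilon>0$ this integrability is automatic at positive times. It follows by Cauchy--Schwarz from the assumption $\sum_k\|a_k\|^2_{L^2}/k!<\infty$, which is already part of the definition of $H^s$. The computation, \eqref{eq:fock} below, is the familiar one of the norm of an exponential vector in a Fock space \cite{Parthasarathy}. It makes the hypothesis $\|a_k\|_{L^1}\le Ck!\,k^{-3-\delta}$ of \cite{CG} superfluous.

We use the definitions of \cite{CG} but none of its results. The expression for the Hessian (Lemma \ref{le:hess}) and the two elementary parts (i), (ii) of Theorem \ref{th:main} are proved here by condensed versions of the arguments of that paper. The last subsection, which the smoothing theorem does not need, treats the It\^o formula \cite[Theorem 6.3]{CG} that identifies $\cL$ as the generator of \eqref{eq:process}.

We close with some related work. Studying functions of a measure through random variables is an idea of Lions (cf.\ \cite[Chapter 5]{CD}). Its relation to the intrinsic calculus of \cite{AG,AGS} is established in \cite{GT}. The operator $\cL$ appears in the master equation of mean field games \cite{CDLL}. Regularization in the measure variable by individual noise is studied by Crisan and McMurray \cite{CM} and by Chaudru de Raynal and Frikha \cite{CF}; the latter obtain Lions derivatives from linear functional derivatives. Djete and Martini \cite{DM} study an analogue of the heat semigroup in the presence of common noise. It\^o formulas for much more general conditional flows are found in \cite{CD}, and a simple derivation by linear functional derivatives is given in \cite{FTT}. We are not aware of an earlier proof of the superposition theorem other than that of \cite{CG}.

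\section{Notation and Preliminaries}

\subsection{Notation}
We write $\Mb=\mathbb R^d$. The set $\Ptwo$ of Borel probability measures with a finite second moment carries the Wasserstein distance $W_2$, and $\Gamma_0(m,\nu)$ is the set of optimal plans from $m$ to $\nu$. We set $\widehat m(\xi)=\int e^{-2\pi i\langle\xi,x\rangle}m(dx)$. The matrix $p\otimes q$ sends $v$ to $\langle q,v\rangle p$. For a random variable $Z$ we write $\|Z\|_2=(\E|Z|^2)^{1/2}$. A concave modulus is a continuous, concave, nondecreasing function on $[0,\infty)$ which vanishes at $0$.

The space $L^2(m)$ of square integrable vector fields has inner product $\langle\cdot\,;\cdot\rangle_m$ and norm $\|\cdot\|_m$. The tangent space $T_m$ is the closure of $\nabla C_c^\infty(\Mb)$ in $L^2(m)$. It contains the gradient of every smooth Lipschitz function $f$: if $\chi\in C_c^\infty(\Mb)$ equals $1$ near $0$, then $\nabla(\chi(\cdot/R)f)\to\nabla f$ boundedly and pointwise as $R\to\infty$.

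All notions of differentiability are applied to complex functions through their real and imaginary parts, and $\langle\cdot,\cdot\rangle$ is extended bilinearly.

\subsection{Preliminaries}
Let $U:\Ptwo\to\mathbb R$ and $m\in\Ptwo$.

\begin{definition}\label{de:first}
A field $h\in L^2(m)$ is a subgradient of $U$ at $m$ if
\[
U[\nu]-U[m]\ge\inf_{\gamma\in\Gamma_0(m,\nu)}\int_{\Mb^2}\langle h(x),y-x\rangle\,\gamma(dx,dy)+o\bigl(W_2(m,\nu)\bigr).
\]
The function $U$ is differentiable at $m$ if both $U$ and $-U$ have a subgradient there. Its gradient $\nabla_wU[m]$ is the subgradient of least norm. For a vector field $\zeta$ we set $(\zeta\cdot U)[m]:=\langle\nabla_wU[m];\zeta\rangle_m$.
\end{definition}

Gradients are identified by the following standard remark.

\begin{remark}\label{re:first}
Suppose $h\in L^2(m)$ and, uniformly in $\gamma\in\Gamma_0(m,\nu)$,
\begin{equation}\label{eq:first}
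U[\nu]-U[m]=\int_{\Mb^2}\langle h(x),y-x\rangle\,\gamma(dx,dy)+o\bigl(W_2(m,\nu)\bigr).
\end{equation}
Then $U$ is differentiable at $m$ and $\nabla_wU[m]-h\perp T_m$. If moreover $h\in T_m$, then $\nabla_wU[m]=h$.
\end{remark}

\begin{proof}
Clearly $\pm h$ is a subgradient of $\pm U$. Let $h'$ be any subgradient of $U$ and let $\psi\in C_c^\infty(\Mb)$. For small $|\tau|$, the map $\id+\tau\nabla\psi$ is the gradient of a smooth convex function, so it induces the only optimal plan from $m$ to $\nu=(\id+\tau\nabla\psi)_\#m$. Testing with this $\nu$, for both signs of $\tau$, gives $\langle h'-h;\nabla\psi\rangle_m=0$. If $h\in T_m$, it follows that $\|h'\|_m^2=\|h\|_m^2+\|h'-h\|_m^2$.
\end{proof}

\section{Second order derivatives: the Hessian and its partial traces}

We recall the second order notions of \cite[Definitions 3.1 and 3.3]{CG}. Their Hessian is modeled on the connection of \cite{Lott}.

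\begin{definition}\label{de:second}
Suppose that for $\nu$ near $m$, the function $U$ is differentiable at $\nu$ and $\nabla_wU[\nu]$ is a continuous field with $|\nabla_wU[\nu](x)|\le C(1+|x|)$.
\begin{enumerate}
\item[(i)] $U$ is twice differentiable at $m$ if there are bounded Borel matrix fields $A[m](x)$ and $B[m](x,z)$, a concave modulus $\rho$, and a function $\eta\ge0$ with $\eta(0^+)=0$, such that
\begin{equation}\label{eq:second}
\bigl|\nabla_wU[\nu](y)-\nabla_wU[m](x)-P_\gamma(x,y)\bigr|\le|x-y|\,\rho(|x-y|)+w\,\eta(w)
\end{equation}
for all $x,y,\nu$ and $\gamma\in\Gamma_0(m,\nu)$. Here $w=W_2(m,\nu)$ and
\[
P_\gamma(x,y):=A[m](x)(y-x)+\int_{\Mb^2}B[m](x,z)(z'-z)\,\gamma(dz,dz').
\]
The rows of $B[m](x,\cdot)$ are normalized to lie in $T_m$. One writes $A=\nabla(\nabla_wU)$ and $B=\nabla_w^2U$.
\item[(ii)] $U$ is twice continuously differentiable if (i) holds at every $m$, and $A$, $B$ are jointly continuous in all their variables.
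\item[(iii)] For $\zeta_1,\zeta_2\in\nabla C_c^\infty(\Mb)$, the Hessian is
\[
\Hess U[m](\zeta_1,\zeta_2):=\bigl(\zeta_1\cdot(\zeta_2\cdot U)\bigr)[m]-\bigl((\nabla\zeta_2\,\zeta_1)\cdot U\bigr)[m].
\]
When this form is bounded, it is extended by continuity to $T_m\times T_m$. With $\mathbf e_1,\dots,\mathbf e_d$ the constant coordinate fields,
\[
\triangle_wU[m]:=\sum_{n=1}^d\Hess U[m](\mathbf e_n,\mathbf e_n),
\]
and $\triangle_{w,\epsilon}U[m]:=\triangle_wU[m]+\epsilon\int\Tr A[m]\,dm$.
\end{enumerate}
\end{definition}

The next lemma is \cite[Theorem 3.2]{CG}. Its only role is to express $\cL$ in terms of $A$ and $B$.

\begin{lemma}\label{le:hess}
If $U$ is twice differentiable at $m$, then its Hessian exists at $m$, and $\cL=\beta\triangle_{w,\epsilon/\beta}$ is given by
\begin{equation}\label{eq:trace}
\cL U[m]=(\beta+\epsilon)\int_\Mb\Tr A[m]\,dm+\beta\int_{\Mb^2}\Tr B[m]\,d(m\otimes m).
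\end{equation}
\end{lemma}

\begin{proof}
Write $g=\nabla_wU[m]$ and fix $\zeta\in C_c^\infty(\Mb;\Mb)$. Let $(X,Y)$ have law $\gamma\in\Gamma_0(m,\nu)$, and set $H=Y-X$, $w=\|H\|_2>0$, $P=P_\gamma(X,Y)$. By concavity $\rho(r)\le(1+r/w)\rho(w)$, so $\E\bigl(|H|\rho(|H|)\bigr)\le2w\rho(w)$. Hence \eqref{eq:second} gives
\[
(\zeta\cdot U)[\nu]=\E\langle g(X)+P,\zeta(Y)\rangle+o(w).
\]
Since $\|P\|_2=O(w)$, we have $\E\langle P,\zeta(Y)-\zeta(X)\rangle=O(w^2)$. The remainder $R=\zeta(Y)-\zeta(X)-\nabla\zeta(X)H$ is $O(\min\{|H|,|H|^2\})$. It vanishes unless $X$ or $Y$ is in the support of $\zeta$, and then $|g(X)|=O(1+|H|)$. So $\E\langle g(X),R\rangle=O(w^2)$. Therefore $\zeta\cdot U$ satisfies \eqref{eq:first} with
\[
h(z)=\nabla\zeta(z)^Tg(z)+A(z)^T\zeta(z)+\int_\Mb B(x,z)^T\zeta(x)\,m(dx).
\]
Take $\zeta=\zeta_2$ and pair with $\zeta_1$, using Remark \ref{re:first}. The first term of $h$ cancels the term subtracted in the definition of the Hessian, which leaves
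\[
\Hess U[m](\zeta_1,\zeta_2)=\langle A\zeta_1;\zeta_2\rangle_m+\int_{\Mb^2}\langle B(x,z)\zeta_1(z),\zeta_2(x)\rangle\,m(dx)m(dz).
\]
This form is bounded on $L^2(m)$. Taking $\zeta_1=\zeta_2=\mathbf e_n$ and summing gives \eqref{eq:trace}.
\end{proof}

\section{Fourier integrals on the Wasserstein space}

From now on $\beta>0$ and $\epsilon\ge0$ are fixed. Let $\Xi$ be the disjoint union of the spaces $\Mb^k$, $k\ge1$. For $\xi=(\xi_1,\dots,\xi_k)\in\Xi$ we write $p_j=-2\pi\xi_j$ and
\[
N(\xi):=\sum_{j}|p_j|,\qquad
\Lambda(\xi):=\beta\Bigl|\sum_{j}p_j\Bigr|^2+\epsilon\sum_{j}|p_j|^2.
\]
In \cite{CG}, $\Lambda$ is written $\beta\lambda^2_{k,\epsilon/\beta}$. Set
\[
\phi_\xi[m]:=kF^k_\xi[m]=\prod_{j=1}^k\int_\Mb e^{i\langle p_j,x\rangle}\,m(dx).
\]
Let $\phi^j_\xi[m](x)$ be this product with its $j$-th factor replaced by $e^{i\langle p_j,x\rangle}$. For $l\ne j$, let $\phi^{jl}_\xi[m](x,z)$ be obtained by also replacing the $l$-th factor by $e^{i\langle p_l,z\rangle}$. These functions are jointly continuous and bounded by $1$, and
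\begin{equation}\label{eq:unfreeze}
\int_\Mb\phi^j_\xi[m]\,dm=\int_{\Mb^2}\phi^{jl}_\xi[m]\,d(m\otimes m)=\phi_\xi[m].
\end{equation}
To a finite complex Borel measure $\mu$ on $\Xi$ we associate the function
\[
U_\mu[m]:=\int_\Xi\phi_\xi[m]\,\mu(d\xi).
\]

\begin{proposition}\label{pr:key}
If $\int_\Xi N^2\,d|\mu|<\infty$, then $U_\mu$ is twice continuously differentiable and $\cL U_\mu=U_{-\Lambda\mu}$.
\end{proposition}

\begin{proof}
The derivatives will be
\begin{align*}
g[m](x)&:=\int_\Xi\sum_j ip_j\,\phi^j_\xi[m](x)\,\mu(d\xi),\\
A[m](x)&:=-\int_\Xi\sum_jp_j\otimes p_j\,\phi^j_\xi[m](x)\,\mu(d\xi),\\
B[m](x,z)&:=-\int_\Xi\sum_{j\ne l}p_j\otimes p_l\,\phi^{jl}_\xi[m](x,z)\,\mu(d\xi).
\end{align*}
The integrands are bounded by $N$ or $N^2$, so these three functions are bounded and jointly continuous. The field $g[m]$ and the rows of $B[m](x,\cdot)$ are absolutely convergent superpositions of the fields $\nabla e^{i\langle p,\cdot\rangle}\in T_m$. By Fubini's theorem they are orthogonal to $T_m^\perp$, so they lie in $T_m$.

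By \eqref{eq:scalar}, if $S$ and $D$ are real random variables and $\|D\|_2\le c$, then
\begin{equation}\label{eq:key}
\bigl|\E e^{i(S+D)}-\E e^{iS}-i\,\E(De^{iS})\bigr|\le\min\{2c,c^2\}.
\end{equation}
Fix $\gamma\in\Gamma_0(m,\nu)$ and let $w=W_2(m,\nu)$. We apply \eqref{eq:key} twice, to
\[
S=\sum_l\langle p_l,X_l\rangle,\qquad D=\sum_l\langle p_l,Y_l-X_l\rangle,
\]
where the pairs $(X_l,Y_l)$ are independent.

\emph{First derivative.} Let every pair have law $\gamma$. By the triangle inequality $\|D\|_2\le Nw$, and by independence \eqref{eq:key} gives
\[
\Bigl|\phi_\xi[\nu]-\phi_\xi[m]-i\sum_j\int_{\Mb^2}\langle p_j,y-x\rangle\,\phi^j_\xi[m](x)\,\gamma(dx,dy)\Bigr|\le N^2w^2.
\]
Integrating against $\mu$, we obtain \eqref{eq:first} with $h=g[m]$. By Remark \ref{re:first}, $\nabla_wU_\mu=g$ on all of $\Ptwo$.

\emph{Second derivative.} Fix $j$ and $x,y\in\Mb$. Replace the $j$-th pair by the constant $(x,y)$ and keep the others. Now $\|D\|_2\le Nr$ with $r:=\max\{|x-y|,w\}$, and \eqref{eq:key} reads
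\begin{multline*}
\Bigl|\phi^j_\xi[\nu](y)-\phi^j_\xi[m](x)-i\langle p_j,y-x\rangle\,\phi^j_\xi[m](x)\\
-i\sum_{l\ne j}\int_{\Mb^2}\langle p_l,z'-z\rangle\,\phi^{jl}_\xi[m](x,z)\,\gamma(dz,dz')\Bigr|\le Nr\min\{2,Nr\}.
\end{multline*}
Multiply by $ip_j$, sum over $j$ and integrate against $\mu$. This yields
\[
\bigl|g[\nu](y)-g[m](x)-P_\gamma(x,y)\bigr|\le r\rho(r),\qquad
\rho(r):=\int_\Xi N^2\min\{2,Nr\}\,d|\mu|.
\]
The function $\rho$ is concave and nondecreasing, vanishes at $0$, and is continuous by dominated convergence. Since $r$ is one of the numbers $|x-y|$ and $w$, \eqref{eq:second} holds with $\eta=\rho$.

Finally, by \eqref{eq:trace} and \eqref{eq:unfreeze},
\[
\cL U_\mu[m]=-\int_\Xi\Bigl((\beta+\epsilon)\sum_j|p_j|^2+\beta\sum_{j\ne l}\langle p_j,p_l\rangle\Bigr)\phi_\xi[m]\,\mu(d\xi),
\]
and the expression in parentheses is $\Lambda(\xi)$.
\end{proof}

Taking for $\mu$ a point mass, we find in particular that $\cL F^k_\xi=-\Lambda(\xi)F^k_\xi$.

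\section{Heat flow and Brownian motion}

\subsection{The superposition theorem; smoothing}
For $s\ge0$, let $\mathcal A^s$ be the set of sequences $a=(a_k)_{k\ge1}$ of Borel functions $a_k:\Mb^k\to\mathbb C$, symmetric in $\xi_1,\dots,\xi_k$, such that
\[
\|a\|_{H^s}^2:=\sum_{k=1}^\infty\frac1{k!}\int_{\Mb^k}|a_k|^2(1+\lambda_k^2)^s\,d\xi<\infty,
\qquad\lambda_k^2(\xi):=4\pi^2\Bigl|\sum_j\xi_j\Bigr|^2.
\]
The space $H^s(\Ptwo)$ consists of the pointwise sums of the series \eqref{eq:series} with $a\in\mathcal A^s$.

Throughout this subsection we assume
\begin{equation}\label{eq:standing}
a\in\mathcal A^0,\qquad\sum_{k=1}^\infty\frac1{k\,k!}\int_{\Mb^k}|a_k|\,d\xi<\infty.
\end{equation}
We let $U_0$ be given by \eqref{eq:series}, and for $t\ge0$ we set
\begin{equation}\label{eq:V}
V(t,m):=\sum_{k=1}^\infty\frac1{k!}\int_{\Mb^k}b_k(t,\xi)F^k_\xi[m]\,d\xi,\qquad b_k(t,\cdot):=e^{-t\Lambda}a_k.
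\end{equation}

\begin{theorem}[superposition and smoothing]\label{th:main}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] The series \eqref{eq:V} converges uniformly on $[0,\infty)\times\Ptwo$, and $V(t,\cdot)\to V(0,\cdot)=U_0$ uniformly as $t\to0^+$. For all $t>0$ and $s\ge0$, $V(t,\cdot)\in H^s(\Ptwo)$.
\item[(ii)] $V(t,m)=\E\,U_0\bigl[\sigma_t[m]\bigr]$, with $\sigma_t[m]$ as in \eqref{eq:process}.
\item[(iii)] Suppose $\epsilon=0$ and
\begin{equation}\label{eq:moment}
\sum_{k=1}^\infty\frac1{k\,k!}\int_{\Mb^k}|a_k(\xi)|\bigl(|\xi_1|+\dots+|\xi_k|\bigr)^2d\xi<\infty.
\end{equation}
Then for $t>0$ the functions $\cL^nV(t,\cdot)$, $n=0,1,2,\dots$, are twice continuously differentiable, and
\begin{equation}\label{eq:heat}
\partial_tV(t,m)=\cL V(t,m)=\sum_{k=1}^\infty\frac1{k!}\int_{\Mb^k}b_k(t,\xi)\,\cL F^k_\xi[m]\,d\xi.
\end{equation}
\item[(iv)] If $\epsilon>0$, the conclusions of (iii) hold with no further assumption.
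\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be the measure on $\Xi$ equal to $a_k(\xi)\,d\xi/(k\,k!)$ on $\Mb^k$. It is finite by \eqref{eq:standing}, and we have $U_0=U_\mu$ and $V(t,\cdot)=U_{e^{-t\Lambda}\mu}$.

(i) The $k$-th term of \eqref{eq:V} is bounded by $|\mu|(\Mb^k)$, and $|V(t,m)-U_0[m]|\le\int(1-e^{-t\Lambda})\,d|\mu|\to0$. As $\Lambda$ is symmetric and $\Lambda\ge\beta\lambda_k^2$, the $b_k$ are symmetric and
\[
\|b(t,\cdot)\|_{H^s}^2\le\|a\|^2_{H^0}\,\sup_{u\ge0}\,(1+u)^se^{-2\beta tu}<\infty.
\]

(ii) Passing from $m$ to $\sigma_t[m]$ multiplies the $j$-th factor of $\phi_\xi[m]$ by $\exp\bigl(i\sqrt{2\beta}\langle p_j,W_t\rangle-\epsilon t|p_j|^2\bigr)$. The product of these multipliers has expectation $e^{-t\Lambda(\xi)}$. Integrate against $\mu$ and use Fubini's theorem.

(iii), (iv) For $t>0$ set $\mu_{t,n}:=(-\Lambda)^ne^{-t\Lambda}\mu$. The function $\Lambda^ne^{-t\Lambda}$ is bounded on $\Xi$, uniformly for $t$ away from $0$. So $\mu_{t,n}$ is finite, and we may differentiate under the integral to get $\partial_tV(t,\cdot)=U_{\mu_{t,1}}$. We claim that
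\[
\int_\Xi N^2\,d|\mu_{t,n}|<\infty.
\]
In case (iii) this is immediate, since \eqref{eq:moment} says that $\int N^2d|\mu|<\infty$. In case (iv) we have $N^2\le k\Lambda/\epsilon$ and $\Lambda\ge4\pi^2\epsilon|\xi|^2$ on $\Mb^k$. Hence
\[
N^2\Lambda^ne^{-t\Lambda}\le c\,k\,e^{-2\pi^2\epsilon t|\xi|^2},\qquad c:=\epsilon^{-1}\sup_{u\ge0}u^{n+1}e^{-tu/2}.
\]
Since $\int_{\Mb^k}e^{-4\pi^2\epsilon t|\xi|^2}d\xi=(4\pi\epsilon t)^{-kd/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fock}
\begin{split}
\int_\Xi N^2\,d|\mu_{t,n}|&\le c\sum_{k=1}^\infty\frac1{k!}\int_{\Mb^k}|a_k(\xi)|\,e^{-2\pi^2\epsilon t|\xi|^2}d\xi\\
&\le c\,\|a\|_{H^0}\Bigl(\sum_{k=1}^\infty\frac{(4\pi\epsilon t)^{-kd/2}}{k!}\Bigr)^{1/2}<\infty.
\end{split}
\end{equation}
This proves the claim. By Proposition \ref{pr:key}, each $U_{\mu_{t,n}}$ is twice continuously differentiable and $\cL U_{\mu_{t,n}}=U_{\mu_{t,n+1}}$. Thus $\cL^nV(t,\cdot)=U_{\mu_{t,n}}$ for every $n$. As $\cL F_\xi^k=-\Lambda F^k_\xi$, all three members of \eqref{eq:heat} equal $U_{\mu_{t,1}}[m]$.
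\end{proof}

\begin{remark}[the original hypotheses]\label{re:compare}
Theorem \ref{th:main} contains \cite[Theorem 6.5]{CG} and \cite[Remark 6.6]{CG}.
\end{remark}

\begin{proof}
Those statements assume that $a\in\mathcal A^s$ and $\|a_k\|_{L^1}\le Ck!\,k^{-\delta}$ for some $s,\delta>0$. This implies \eqref{eq:standing}. For part (iii), five more bounds are assumed there. Two of them are
\[
\int_{\Mb^k}|a_k|\,|\xi_1|^2d\xi\le\frac{Ck!}{k^{1+\delta}},\qquad
\int_{\Mb^k}|a_k|\,|\xi_1|\,|\xi_2|\,d\xi\le\frac{Ck!}{k^{2+\delta}}.
\]
Expanding the square and using the symmetry of $a_k$, we see that the $k$-th term of \eqref{eq:moment} is then at most $2Ck^{-1-\delta}$. The other three bounds, on the moments $|\xi_1|$, $|\xi_1|^3$ and $|\xi_1|^2|\xi_2|$, are not needed. Part (iv) and Remark 6.6 of \cite{CG} concern $\epsilon>0$ and assume $\|a_k\|_{L^1}\le Ck!\,k^{-3-\delta}$, which is not needed either.
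\end{proof}

\subsection{It\^o's formula}
In this subsection $U$ is a continuous real function on $[0,T]\times\Ptwo$, and each $U(t,\cdot)$, $t>0$, is twice continuously differentiable. As in \cite[\S 6.1]{CG}, we assume that $\partial_tU$, $g=\nabla_wU$, $A=\nabla(\nabla_wU)$ and $B=\nabla^2_wU$ are jointly continuous. We also assume that $|g|/(1+|x|)$, $|A|$ and $|B|$ are bounded in time and space, locally uniformly in the measure.

We quote one fact of first order calculus \cite{GT}: if a function is differentiable at $\nu$, then its gradient $h$ belongs to $T_\nu$ and satisfies \eqref{eq:first} at $\nu$. The passage to arbitrary couplings at the start of the proof is known \cite{AG,GT}, and the reduction to a function on $(0,T)\times\Mb$ is that of \cite{CG}. We compute the derivatives of this function with an explicit Gaussian coupling, which avoids the velocity field of the heat flow.

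\begin{theorem}\label{th:ito}
Let $m\in\Ptwo$ and $\sigma_t=\sigma_t[m]$. For $0<s<r<T$, almost surely,
\begin{multline*}
U(r,\sigma_r)-U(s,\sigma_s)=\int_s^r(\partial_tU+\cL U)(t,\sigma_t)\,dt\\
+\sqrt{2\beta}\int_s^r\Bigl\langle\int_\Mb\nabla_wU(t,\sigma_t)\,d\sigma_t,\;dW_t\Bigr\rangle.
\end{multline*}
\end{theorem}

\begin{proof}
Let $h\in T_\nu$. Let $\gamma$ be any plan with first marginal $\nu$ and cost $c^2=\int|y-x|^2d\gamma<\infty$, and let $\gamma_0$ be an optimal plan with the same marginals. For $\psi\in C_c^\infty(\Mb)$, the function $\psi(y)-\psi(x)$ has the same integral for both plans. So, by Taylor's formula,
\[
\Bigl|\int_{\Mb^2}\langle h(x),y-x\rangle\,d(\gamma-\gamma_0)\Bigr|\le2c\,\|h-\nabla\psi\|_\nu+c^2\|\nabla^2\psi\|_\infty.
\]
As $\psi$ is arbitrary, the left side is $o(c)$. Thus the gradient satisfies \eqref{eq:first} along arbitrary plans, with error $o(c)$.

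On an auxiliary probability space, take $X$ of law $m$ and an independent standard Gaussian vector $Z$. For $(t,q)\in(0,T)\times\Mb$, let $\nu_{t,q}$ be the law of
\[
Y=X+\sqrt{2\epsilon t}\,Z+q,
\]
and set $u(t,q):=U(t,\nu_{t,q})$. Below, $\partial_tU$, $g$, $A$, $B$ are evaluated at $(t,\nu_{t,q})$. Taking equal measures in \eqref{eq:second} shows that $A=\nabla_xg$. The previous paragraph, the continuity of $\partial_tU$ and a Gaussian integration by parts give
\begin{align*}
\nabla_qu&=\E\,g(Y),\\
\partial_tu&=\partial_tU+\sqrt{\epsilon/(2t)}\;\E\langle g(Y),Z\rangle=\partial_tU+\epsilon\,\E\Tr A(Y).
\end{align*}
Translation by $v$ is an optimal map from $\nu_{t,q}$ to $\nu_{t,q+v}$. Hence \eqref{eq:second}, with $(x,y)=(Y,Y+v)$ and $w=|v|$, gives
\[
\nabla_q^2u=\E\,A(Y)+\E\,B(Y,Y'),
\]
where $Y'$ is formed from an independent copy of $(X,Z)$. These three derivatives are continuous in $(t,q)$ by dominated convergence. By \eqref{eq:trace}, $\partial_tu+\beta\triangle_qu=\partial_tU+\cL U$. Since $U(t,\sigma_t)=u(t,\sqrt{2\beta}\,W_t)$, the classical It\^o formula concludes the proof.
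\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} {\sc L. Ambrosio, W. Gangbo}, \emph{Hamiltonian ODEs in the Wasserstein space of probability measures}, Comm. Pure Appl. Math. \textbf{61} (2008), 18--53.

\bibitem{AGS} {\sc L. Ambrosio, N. Gigli, G. Savar\'e}, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 2005.

\bibitem{Billingsley} {\sc P. Billingsley}, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{CDLL} {\sc P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions}, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Annals of Mathematics Studies 201, Princeton University Press, 2019.

\bibitem{CD} {\sc R. Carmona, F. Delarue}, \emph{Probabilistic Theory of Mean Field Games with Applications I, II}, Springer, 2018. (Chapter 5 refers to Volume I.)

\bibitem{CF} {\sc P.-E. Chaudru de Raynal, N. Frikha}, \emph{Well-posedness for some non-linear SDEs and related PDE on the Wasserstein space}, arXiv:1811.06904.

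\bibitem{CG} {\sc Y. T. Chow, W. Gangbo}, \emph{A partial Laplacian as an infinitesimal generator on the Wasserstein space}, J. Differential Equations \textbf{267} (2019), 6065--6117; arXiv:1710.10536.

\bibitem{CM} {\sc D. Crisan, E. McMurray}, \emph{Smoothing properties of McKean--Vlasov SDEs}, Probab. Theory Related Fields \textbf{171} (2018), 97--148.

\bibitem{DM} {\sc M. F. Djete, M. Martini}, \emph{A McKean--Vlasov semigroup and its application to a martingale representation problem}, arXiv:2608.03412.

\bibitem{FTT} {\sc A. Fadle, M. Talbi, N. Touzi}, \emph{It\^o and It\^o--Wentzell chain rule for flows of conditional laws of continuous semimartingales: an easy approach}, arXiv:2404.11010.

\bibitem{GT} {\sc W. Gangbo, A. Tudorascu}, \emph{On differentiability in the Wasserstein space and well-posedness for Hamilton--Jacobi equations}, J. Math. Pures Appl. \textbf{125} (2019), 119--174.

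\bibitem{Lott} {\sc J. Lott}, \emph{Some geometric calculations on Wasserstein space}, Comm. Math. Phys. \textbf{277} (2008), 423--437.

\bibitem{Parthasarathy} {\sc K. R. Parthasarathy}, \emph{An Introduction to Quantum Stochastic Calculus}, Birkh\"auser, 1992.

\end{thebibliography}
\end{document}
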